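\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{mathptmx}
\usepackage[colorlinks=true]{hyperref}
\usepackage[top=25mm, bottom=27mm, left=27mm, right=27mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\def \N {\mathbb N}
\def \Z {\mathbb Z}

\numberwithin{equation}{section}

\begin{document}

\title[]{Monochromatic sumset structures with two dilates: a pigeonhole proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the following theorem of Lian and Xiao: if $a\neq b$ and $r$ are natural numbers and $\N$ is colored with two colors, then $(B+aC)\cup(B+bC)$ is monochromatic for some $r$-element set $B\subset\N$ and some infinite set $C\subset\N$. The proof uses only the pigeonhole principle. It also shows that $B$ can be found inside $\{1,\ldots,17abr\}$.
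\end{abstract}

\maketitle

\section{Introduction}

\subsection{Infinite sumsets in large sets}
By Hindman's theorem \cite{H74} of 1974, whenever $\N$ is finitely colored, one color contains all finite sums of distinct terms of some infinite sequence. In particular, it contains a sumset $B+C$ with $B$ and $C$ infinite. In 2019, Moreira, Richter and Robertson \cite{MRR} found such a sumset in every set of positive upper density, as Erd\H{o}s had conjectured; a short proof is given in \cite{KMRR26}. Some infinite configurations are forced by two colors but not by three. One example is $B+B$ with $B$ infinite, by the recent solution of Owings's question due to Huang, Lian, Shao, Xiao, Xu and Zhang \cite{HLSXXZ}. Many related problems are collected in \cite{KMRR25}.

\subsection{Sumsets involving several polynomials}
Let $P_1,\ldots,P_m\in\Z[n]$ be distinct polynomials that vanish at $0$ and have positive leading coefficients. Consider the configuration
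\begin{equation}\label{eq-conf}
	(B+P_1(C))\cup\cdots\cup(B+P_m(C)).
\end{equation}
Lian and Xiao \cite[Proposition 1.2]{LX} deduced from the Bergelson--Leibman theorem \cite{BL96} that every set of positive upper Banach density contains such a configuration with $B$ infinite and $C$ of any given finite size. They then asked what happens in colorings when $C$ has to be infinite.

\begin{ques}\label{Q1}
	$($\cite[Question 1.3]{LX}$)$ Fix $P_1,\ldots,P_m$ as above, a number of colors, and $r\in\N\cup\{\infty\}$. Does every coloring of $\N$ admit a monochromatic configuration \eqref{eq-conf} with $|B|=r$ and $C$ infinite?
\end{ques}

For $m=1$, Ramsey's theorem gives a positive answer; see \cite{Gos} for an ultrafilter treatment of this case. For $m\ge 2$, the colorings constructed in \cite[Propositions 1.5, 1.6]{LX} give a negative answer if $m\ge3$, if some $P_i$ is nonlinear, if there are at least three colors, or if $r=\infty$. The one remaining case is settled by the main theorem of \cite{LX}.

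\subsection{Main results}
Our aim is to give a short and elementary proof of that theorem. We prove it with an additional bound on $B$.

\begin{thm}\label{T1}
	Let $a,b,r\in\N$ with $a\neq b$, and let $\phi:\N\to\{1,2\}$. Then $\phi$ is constant on $(B+aC)\cup(B+bC)$ for some $r$-element set $B\subset\{1,\ldots,17abr\}$ and some infinite set $C\subset\N$.
\end{thm}

Without the bound $17abr$, this is \cite[Theorem 1.7]{LX}. The proof given there, which is the only earlier one we know of, divides the minimal points of a symbolic system into two classes. One class is handled by a case analysis based on Gowers's quantitative form \cite{Gowers} of Szemer\'edi's theorem. The other is handled by joinings, the Kronecker factor and Bergelson's intersection theorem \cite{B85}.

Our proof needs none of these tools and has no cases. Suppose that $a<b$ and put $d=b-a$. For all integers $u$ and $v$,
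$$(du,dv)=(h+ac,\,h+bc),\qquad\text{where } h=bu-av \text{ and } c=v-u.$$
So pairs $(u,v)$ with the same difference share the same $c$, and $h$ is bounded when $u$ and $v$ range over windows of bounded length near $an$ and $bn$. We replace the coloring $u\mapsto\phi(du)$ by the coloring that records its majority color in each window. As this is again a $2$-coloring, two suitably placed windows have the same majority color for infinitely many $n$. Two such windows contain many pairs of that color with a common difference, and these pairs produce $B$.

\begin{rem}
	Both lemmas used in the proof have precedents. Lemma \ref{lem-overlap} is the standard count behind the trivial bound in Erd\H{o}s's minimum overlap problem \cite{E55}. Lemma \ref{lem-two} compares two neighboring shifts and uses that there are only two colors; the same device opens the proof of \cite[Lemma 3.2]{LX}. The new step is to apply this device to the majority coloring.
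\end{rem}

The method also shows how large $C$ can be guaranteed to be: the correct order is logarithmic.

\begin{prop}\label{P1}
	Let $a,b\in\N$ with $a<b$. Then:
	\begin{itemize}
		\item[(1)] The set $C$ in Theorem \ref{T1} can be chosen so that
		$$\limsup_{N\to\infty}\frac{|C\cap\{1,\ldots,N\}|}{\log N}>0.$$
		\item[(2)] There is a coloring $\phi:\N\to\{1,2\}$ such that for all $h,N\in\N$,
		$$|\{c\in\{1,\ldots,N\}:\phi(h+ac)=\phi(h+bc)\}|\le h\big(1+\log_{b/a}(aN)\big).$$
	\end{itemize}
\end{prop}

\subsection*{Structure of the paper.}
Section \ref{SP} fixes notation and records a counting lemma. Theorem \ref{T1} is proved in Section \ref{SA}. Section \ref{SC}, which is not needed for the theorem, contains the proof of Proposition \ref{P1}.

\section{Preliminaries}\label{SP}

\subsection{Notation}
\begin{itemize}
	\item $\N=\{1,2,\ldots\}$, and $[N]=\{1,\ldots,N\}$ for $N\in\N$.
	\item For $B,C\subset\N$ and $a\in\N$, we write $B+aC=\{h+ac:h\in B,\ c\in C\}$.
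\end{itemize}

\subsection{A counting lemma}
\begin{lemma}\label{lem-overlap}
	Let $I,J\subset[8r]$ with $|I|=|J|=4r$. Then there are an integer $t$ with $|t|<8r$ and an $r$-element set $F\subset I$ such that $F+t\subset J$.
\end{lemma}
\begin{proof}
	There are $16r^2$ pairs $(i,j)\in I\times J$, and $j-i$ takes fewer than $16r$ values. So some $r$ of these pairs have the same difference $t$. Let $F$ be the set of their first coordinates.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{SA}
We begin with the lemma that makes essential use of having only two colors.

\begin{lemma}\label{lem-two}
	Let $a,b,K\in\N$ and $\psi:\N\to\{1,2\}$. Then there is $k\in\{K,K+1\}$ such that $\psi(a(n+k))=\psi(bn)$ for infinitely many $n\in\N$.
\end{lemma}
\begin{proof}
	Suppose not. Then for all large $n$, the colors $\psi(a(n+K))$ and $\psi(a(n+K+1))$ both differ from $\psi(bn)$, so they are equal. Hence all large multiples of $a$ have the same color. In particular, $\psi(a(n+K))=\psi(bn)$ whenever $n$ is a large multiple of $a$, a contradiction.
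\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
	By symmetry, assume that $a<b$, and put $d=b-a$. For each $x\in\N$, at least half of the numbers $d(x+1),\ldots,d(x+8r)$ have the same color. So we can choose $\psi(x)\in\{1,2\}$ and a $4r$-element set $I_x\subset[8r]$ such that
	$$\phi(d(x+i))=\psi(x)\qquad\text{for all } i\in I_x.$$
	By Lemma \ref{lem-two}, there is $k\in\{8r,8r+1\}$ such that $\psi(a(n+k))=\psi(bn)$ for infinitely many $n$. The triple $(\psi(bn),I_{a(n+k)},I_{bn})$ takes only finitely many values, so it has the same value $(\gamma,I,J)$ on an infinite set $D$ of these $n$. Thus
	\begin{equation}\label{eq-windows}
		\phi\big(d(a(n+k)+i)\big)=\phi\big(d(bn+j)\big)=\gamma\qquad\text{for all } n\in D,\ i\in I,\ j\in J.
	\end{equation}
	Let $t$ and $F$ be given by Lemma \ref{lem-overlap} for $I$ and $J$, and put
	$$B=\{a(bk-t)+di:i\in F\},\qquad C=\{dn-ak+t:n\in D\}\cap\N.$$
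	Then $|B|=r$ and $C$ is infinite. As $|t|<8r\le k\le 9r$, every element of $B$ is positive and at most $9abr+8ar+8dr\le17abr$. Finally, for $h=a(bk-t)+di\in B$ and $c=dn-ak+t\in C$, we have
	$$h+ac=d(a(n+k)+i)\qquad\text{and}\qquad h+bc=d(bn+i+t).$$
	Since $i\in I$ and $i+t\in J$, both numbers have color $\gamma$ by \eqref{eq-windows}.
\end{proof}

\section{Proof of Proposition \ref{P1}}\label{SC}

\subsection{Proof of (1) of Proposition \ref{P1}}
\begin{proof}
	Keep $d$, $\psi$ and $I_x$ from the proof of Theorem \ref{T1}, and let $K=8r$. Call $n\in\N$ \textbf{good} if $\psi(a(n+k))=\psi(bn)$ for some $k\in\{K,K+1\}$.

	For every integer $M\ge K$, there is a good $n$ with $aM\le n\le bM$. Otherwise, as in Lemma \ref{lem-two}, $\psi(ax)$ is constant for $aM+K\le x\le bM+K+1$. This range contains $x=bM$, so $\psi(a(aM+K))=\psi(abM)$. But this says that $aM$ is good.

	Taking $M=K(2b)^s$ for $s\in\N$, we get good numbers $n_1<n_2<\cdots$ with $n_s<K(2b)^{s+1}$. Attach to each $n=n_s$ a suitable $k$ and the triple $(\psi(bn),I_{a(n+k)},I_{bn})$. These data take finitely many values, so they are constant for $s$ in a set $S\subset\N$ with $\limsup_{m\to\infty}|S\cap[m]|/m>0$. Then \eqref{eq-windows} holds for $D=\{n_s:s\in S\}$, and we define $B$ and $C$ as before. The numbers $dn_s-ak+t$ are distinct, all but finitely many are positive, and $dn_s-ak+t\le K(2b)^{s+2}$. Therefore
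	$$\big|C\cap[K(2b)^{m+2}]\big|\ge|S\cap[m]|-O(1),$$
	which proves (1).
\end{proof}

\subsection{Proof of (2) of Proposition \ref{P1}}
\begin{proof}
	We use the coloring from \cite[Section 4.3]{LX}, up to finitely many values. Let $\lambda=b/a$, and color $x\in\N$ by the parity of $\lfloor\log_\lambda x\rfloor$. Given $c\in[N]$, let $s=\lfloor\log_\lambda(ac)\rfloor$. If $h+ac<\lambda^{s+1}$, then
	$$\lambda^{s}<h+ac<\lambda^{s+1}\le bc<h+bc<\lambda(h+ac)<\lambda^{s+2},$$
	so $h+ac$ and $h+bc$ have different colors. Hence equal colors force $\lambda^{s+1}-h\le ac<\lambda^{s+1}$. For each $s$, at most $h$ values of $c$ satisfy this. Since $0\le s\le\log_\lambda(aN)$, the bound follows.
\end{proof}

\end{document}
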